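\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Adj}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transversals in latin squares and hypercubes with few large eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryser conjectured that every latin square of odd order has a transversal, and Wanless conjectured the same for every latin hypercube of odd order $n$ or odd dimension $d$. Eberhard, Manners and Mrazovi\'c proved Ryser's conjecture for large squares in which a certain Markov operator has only small nontrivial eigenvalues. We prove both conjectures, for fixed $d$ and large $n$, whenever this operator has at most $n^c$ eigenvalues of absolute value above $1-n^{-c}$, where $c=c(d)>0$. The number of transversals is then $((1+o(1))n^{d-1}/e^d)^n$. When $n$ and $d$ are both even, the only obstruction in this class is one of Hall--Paige type, holding off a few hyperplanes.
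\end{abstract}

\maketitle

\section{Introduction}

A latin hypercube of order $n$ and dimension $d$ is an $n\times\dots\times n$ array with $d$ indices in which each of $n$ symbols occurs once in every line. A transversal is a set of $n$ entries, no two agreeing in any index or in their symbol. The case $d=2$ is that of latin squares.

If $n$ and $d$ are both even then the array $(x_1,\dots,x_d)\mapsto x_1+\dots+x_d$ over $\ZZ/n\ZZ$ has no transversal. Ryser's conjecture asserts that a latin square of odd order always has one, and Wanless~\cite{Wan} conjectured that a latin hypercube has one as soon as $n$ or $d$ is odd. Montgomery~\cite{Mon2} showed that every large latin square has a partial transversal of size $n-1$. Full transversals are known under additional hypotheses: for instance in random squares~\cite{Kwan}, in tables of groups satisfying the Hall--Paige condition (see~\cite{EMM1,MP}), and in various completely reducible hypercubes~\cite{Tar2}.

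The result closest to ours is due to Eberhard, Manners and Mrazovi\'c~\cite{EMM2}. They attach to a latin square a self-adjoint Markov operator $\Adj$ on its $n^2$ positions, and count transversals asymptotically when all nontrivial eigenvalues of $\Adj$ are smaller in absolute value than a small absolute constant. This hypothesis excludes every nontrivial abelian quotient, so the parity of $n$ plays no part in their theorem.

Here we allow polynomially many eigenvalues to be close to, or equal to, $\pm1$. The definition of $\Adj$ extends directly to hypercubes (see Section~\ref{sec:twins}). Call a latin hypercube \emph{$m$-tame} if $\Adj$ has at most $m$ eigenvalues of absolute value greater than $1-1/m$, counted with multiplicity. This condition becomes weaker as $m$ grows.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $c>0$ such that the following holds. Let $\sL$ be an $n^c$-tame latin hypercube of order $n$ and dimension $d$, where $n$ or $d$ is odd. Then $\sL$ has
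\[
\bigl((1+o(1))\,n^{d-1}/e^d\bigr)^n
\]
transversals as $n\to\infty$. In particular it has a transversal if $n$ is large enough.
\end{theorem}

The upper bound holds for all latin hypercubes, by work of Taranenko and of Glebov and Luria (see~\cite{GL}), so the content is the lower bound. It follows from a statement that covers all parities. A \emph{hyperplane} is the set of entries with a given value of one index, or with a given symbol.

\begin{theorem}\label{thm:general}
For every $d\ge2$ there is $c>0$ such that every $n^c$-tame latin hypercube $\sL$ of dimension $d$ and large order $n$ satisfies at least one of the following.
\begin{enumerate}
\item $\sL$ has at least $((1-o(1))n^{d-1}/e^d)^n$ transversals.
\item Both $n$ and $d$ are even. Moreover, if $2^k$ is the largest power of $2$ dividing $n$, then the values of each index, and the symbols, can be labelled by $\ZZ/2^k\ZZ$, using all labels equally often, so that the $d+1$ labels of an entry sum to zero for all entries outside some $n^{1/10}$ hyperplanes.
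\end{enumerate}
\end{theorem}

If (2) holds with no exceptional hyperplanes, then summing labels shows that there is no transversal. For a group table this is the Hall--Paige obstruction.

The squares treated in~\cite{EMM2} are $m$-tame for bounded $m$. By the computation of the spectrum in~\cite{EMM2}, the table of a group $G$ is $\max(2,|G^{\mathrm{ab}}|)$-tame. Since $\Adj$ respects products, the product of an \emph{arbitrary} latin square of order $q\ge2$ with a square whose nontrivial eigenvalues lie in $[-1/2,1/2]$ is $q^2$-tame.

These theorems fall short of the conjectures of Ryser and Wanless. They say nothing about hypercubes with more than $n^c$ large eigenvalues, such as the table of $\ZZ/n\ZZ$, and our value of $c$ is tiny. The count is also only on the exponential scale, whereas the count in~\cite{EMM2} is a true asymptotic. Some hypothesis is needed for the count, however: Luria~\cite{Lur} has constructed squares of odd order with at most $((2/3+o(1))n/e^2)^n$ transversals.

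\section{Outline}\label{sec:outline}

Put $r=d+1\ge3$. We regard $\sL$ as a subset of $X_1\times\dots\times X_r$, where $|X_i|=n$ and any $r-1$ coordinates extend to exactly one element of $\sL$. Equivalently $\sL$ is an $r$-partite hypergraph on $V=X_1\sqcup\dots\sqcup X_r$, whose edges we call \emph{cells}. A vertex lies in $n^{r-2}$ cells, and two vertices in different parts lie in $n^{r-3}$ cells. A transversal is a perfect matching. A set of vertices, or a vector in $\ZZ^V$, is \emph{balanced} if it has the same total in each part. We identify sets with their indicator vectors.

Implied constants depend only on $r$. We take $c$ small in terms of $r$ and $n$ large in terms of $c$, and we put $m=\lceil n^c\rceil$. Thus $m$ exceeds any constant multiple of $\log n$, while every fixed power of $m$ that we meet is at most $n^{1/20}$. From now on $\sL$ is $m$-tame.

A \emph{labelling} is a map $f\colon V\to G$ to an abelian group, extended linearly to $\ZZ^V$. For a cell $e$ we call $f(e)$ its \emph{defect}, and we call $e$ \emph{null} if $f(e)=0$. The defects of the cells of a transversal must sum to $f(V)$. This is the familiar Delta lemma (see~\cite{Wan}). Our plan is to find one labelling that accounts for all divisibility obstructions in $\sL$, and then to show that its condition can be met.

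\subsection{Twins}

Let $u,v$ be distinct vertices in the same part. A \emph{$uv$-switcher} is a set $S\subseteq V\setminus\{u,v\}$ such that both $S\cup\{u\}$ and $S\cup\{v\}$ have perfect matchings. We call $u,v$ \emph{$M$-twins} if, for every $F\subseteq V$ with $|F|\le n/M$, there is a $uv$-switcher of size at most $M$ that is disjoint from $F$. Tameness is used only to prove the following.

\begin{proposition}\label{prop:twins}
Let $M=m^{54}$. Among any $M$ vertices of one part, two are $M$-twins.
\end{proposition}

\subsection{Labels and absorption}

From twins we build a labelling together with an absorber for it.

\begin{proposition}\label{prop:absorb}
There is a constant $a=a(r)$, an abelian group $G$ of order at most $m^a$, and a labelling $f\colon V\to G$ with the following properties.
\begin{enumerate}
\item Each element of $G$ labels at least $n/(2|G|)$ vertices of each part, and each vertex lies in at least $n^{r-2}/(2|G|)$ null cells.
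\item For every $F_0\subseteq V$ with $|F_0|\le n^{1/2}$ there are sets $W'\supseteq F_0$ and $A\subseteq V\setminus F_0$, each of size at most $n/(m^2|G|)$, such that
\begin{enumerate}
\item every cell disjoint from $W'$ is null;
\item $A$ has a perfect matching consisting of null cells;
\item $A\cup R$ has a perfect matching for every balanced set $R\subseteq V\setminus(W'\cup A)$ with $f(R)=0$ and $|R|\le n/m^{4ra}$.
\end{enumerate}
\end{enumerate}
\end{proposition}

The framework is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} in its lattice-based form (see Han~\cite{Han}), with Montgomery's templates~\cite{Mon1}. Switchers and approximate algebraic structure are also central to~\cite{Mon2}.

\subsection{The total defect}

Not every cell is null, and $f(V)$ need not vanish even when $n$ is odd. We therefore need a small matching that carries exactly the right defect. This is where parity enters, and it does not require tameness.

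\begin{proposition}\label{prop:defect}
Let $f\colon V\to G$ be a labelling with $|G|\le n^{1/20}$ that takes each value at least $n^{1/2}$ times on each part. Then either alternative (2) of Theorem~\ref{thm:general} holds, or there is a matching of at most $(2r+1)|G|$ cells whose defects sum to $f(V)$.
\end{proposition}

\subsection{Almost perfect matchings}

Most of each transversal comes from the nibble. It matters that the number of uncovered vertices is much smaller than the number of vertices set aside beforehand.

\begin{proposition}\label{prop:nibble}
There is $\delta=\delta(r)>0$, independent of $c$, such that the following holds. If $V''\subseteq V$ is balanced and $|V\setminus V''|\le n/m$, then $V''$ contains at least $((1-o(1))n^{r-2}/e^{r-1})^n$ matchings that each miss at most $n^{1-\delta}$ vertices of $V''$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:general}}

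Take $G$ and $f$ from Proposition~\ref{prop:absorb}, and suppose that alternative (2) fails. Proposition~\ref{prop:defect} gives a matching $\mathcal M_0$ whose vertex set $F_0$ satisfies $|F_0|\le n^{1/2}$ and $f(F_0)=f(V)$. Take the corresponding sets $W'$ and $A$.

Cover the vertices of $W'\setminus(F_0\cup A)$ greedily by a matching $\mathcal M_1$ of null cells disjoint from $F_0\cup A$. This is possible: each vertex lies in at least $n^{r-2}/(2|G|)$ null cells, there are fewer than $n/(2|G|)$ vertices to avoid, and each of these excludes at most $n^{r-3}$ cells.

Let $V''$ be the set of vertices outside $A$, $\mathcal M_0$ and $\mathcal M_1$. It is balanced, it is disjoint from $W'$, and it satisfies $f(V'')=0$ and $|V\setminus V''|\le n/m$. Let $\mathcal M$ be one of the matchings supplied by Proposition~\ref{prop:nibble}, and let $R$ be the set of vertices of $V''$ that it misses. The cells of $\mathcal M$ are null, so $R$ is balanced and $f(R)=0$. Since $c$ is small, $|R|\le n^{1-\delta}\le n/m^{4ra}$. Hence $A\cup R$ has a perfect matching, which together with $\mathcal M_0$, $\mathcal M_1$ and $\mathcal M$ forms a transversal.

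In the perfect matching of $A\cup R$ that we construct in Section~\ref{sec:absorbers}, every cell meets $A$. So $\mathcal M$ consists of exactly those cells of the transversal that lie inside $V''$, and different choices of $\mathcal M$ give different transversals. This proves (1). \qed

\subsection{Layout of the paper}

Section~\ref{sec:twins} proves Proposition~\ref{prop:twins}. The labelling is constructed in Section~\ref{sec:labels} and the absorber in Section~\ref{sec:absorbers}. Sections~\ref{sec:defect} and~\ref{sec:nibble} prove Propositions~\ref{prop:defect} and~\ref{prop:nibble}.

\section{Twins}\label{sec:twins}

\subsection{The Markov chain}

A \emph{state} is an element of $X_1\times X_2$. From the state $(x,y)$, choose $z\in X_3\times\dots\times X_r$ uniformly and move to the unique state $(x',y')$ with
\[
(x,y',z),\ (x',y,z)\in\sL .
\]
Let $\Adj$ be the transition operator. For $r=3$ this is the operator of~\cite{EMM2}. The same $z$ leads from $(x',y')$ back to $(x,y)$, so $\Adj$ is self-adjoint and walks can be reversed. Given the past, each of the $r$ vertices revealed by a step, namely $x'$, $y'$ and the coordinates of $z$, is uniformly distributed in its part.

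A \emph{walk} is a sequence of states together with the tuples $z$ used. Its \emph{interior vertices} are the coordinates of these tuples and of all states other than the first and last, listed with repetition.

Put $t=\lceil m\log n\rceil\le m^2$ and $K=400m$, and let $P(p,q)$ be the probability of passing from $p$ to $q$ in $2t$ steps. By tameness,
\[
\sum_pP(p,p)=\tr\Adj^{2t}\le m+n^2e^{-2t/m}\le2m .
\]
Call $p$ \emph{mixing} if $P(p,p)\le K/n^2$. All but $n^2/200$ states are mixing. Since $P$ is positive semidefinite,
\begin{equation}\label{eq:flat}
P(p,q)\le K/n^2\qquad\text{if $p$ and $q$ are mixing.}
\end{equation}
Let $Q(p,q)$ be the probability that the walk from $p$ is at mixing states at times $0,2t,4t,6t$ and is at $q$ at time $6t$. Then $Q(p,q)\le K/n^2$ and $\sum_{p,q}Q(p,q)\ge0.98n^2$.

\begin{lemma}\label{lem:simple}
Suppose $Q(p,q)\ge1/(2n^2)$ and $|F|\le n/m^5$. Then there is a walk of length $6t$ from $p$ to $q$ whose interior vertices are distinct, lie outside $F$, and are not coordinates of $p$ or $q$.
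\end{lemma}

\begin{proof}
Add the coordinates of $p$ and $q$ to $F$. Split each walk counted by $Q(p,q)$ into three segments of length $2t$. Fix two of the at most $6tr$ positions of interior vertices, and consider the walks in which the same vertex occupies both. We can choose one segment so that each of the two positions occurs in one of the other two segments.

Generate the segments before the chosen one by walking forwards from $p$, and those after it by walking backwards from $q$. In this experiment the two positions receive the same vertex with probability at most $1/n$. By~\eqref{eq:flat}, the sum over the chosen segment contributes a factor of at most $K/n^2$. So these walks contribute at most $K/n^3$ to $Q(p,q)$.

In the same way, the walks in which a given position is occupied by a vertex of $F$ contribute at most $K|F|/n^3$. The total contribution of unsuitable walks is at most $K((6tr)^2+6tr|F|)/n^3<1/(2n^2)$.
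\end{proof}

\subsection{Finding twins}

\begin{lemma}\label{lem:twins1}
There is a set $X_1^*\subseteq X_1$ of size at least $0.9n$ in which any $m^6$ vertices include two $m^6$-twins.
\end{lemma}

\begin{proof}
Let $X_1^*$ be the set of $x$ with $\sum_{y,q}Q((x,y),q)\ge0.8n$. This sum is at most $n$ for every $x$, and its average is at least $0.98n$, so $|X_1^*|\ge0.9n$. For $x\in X_1^*$ put
\[
\Omega(x)=\{(y,q):Q((x,y),q)\ge1/(2n^2)\}\subseteq X_2\times X_1\times X_2 .
\]
Pairs outside $\Omega(x)$ contribute at most $n/2$ to the sum, so $|\Omega(x)|\ge n^3/(4K)$. By inclusion--exclusion, among any $8K\le m^6$ vertices of $X_1^*$ there are two, $x$ and $x'$, with $|\Omega(x)\cap\Omega(x')|\ge n^3/(32K^2)$. We show that these are $m^6$-twins.

Let $|F|\le n/m^6$. Choose $(y,q)\in\Omega(x)\cap\Omega(x')$ whose three coordinates are distinct and lie outside $F\cup\{x,x'\}$; this rules out at most $3(|F|+3)n^2$ pairs. Apply Lemma~\ref{lem:simple} to get a walk from $(x,y)$ to $q$ whose interior avoids $F\cup\{x'\}$. Apply it again to get a walk from $(x',y)$ to $q$ whose interior avoids $F$ and the whole of the first walk.

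Following the first walk and then reversing the second gives a walk
\[
(x,y)=(x_0,y_0),\ (x_1,y_1),\ \dots,\ (x_{12t},y_{12t})=(x',y),
\]
with tuples $z_1,\dots,z_{12t}$, in which the only repeated vertex is $y$. Let $S$ be its set of vertices other than $x$ and $x'$. The cells $(x_{i-1},y_i,z_i)$ form a perfect matching of $S\cup\{x\}$, and the cells $(x_i,y_{i-1},z_i)$ form a perfect matching of $S\cup\{x'\}$. Finally $S\cap F=\emptyset$ and $|S|\le12tr\le m^6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twins}]
Let $m\le J\le m^{18}$ be an integer, and suppose that $X_i^*\subseteq X_i$ has size at least $0.9n$ and that any $J$ of its vertices include two $J$-twins. We claim that, for $j\ne i$, any $J^3$ vertices of $X_j$ include two $J^3$-twins. Applying this to Lemma~\ref{lem:twins1} deals with all parts but $X_1$, and a second application with $i=2$, $j=1$ finishes the proof.

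Take $2J$ vertices of $X_j$. Let $w$ consist of one uniformly random vertex from each part other than $X_i$ and $X_j$. For each of our vertices $v$, let $x(v)\in X_i$ complete $w\cup\{v\}$ to a cell. The $x(v)$ are distinct and each is uniformly distributed, so with probability at least $1/2$ at least $J$ of them lie in $X_i^*$. Hence there is a pair $v,v'$ such that $x(v)$ and $x(v')$ are $J$-twins with probability at least $1/(4J^2)$.

Let $|F|\le n/J^3$. The set $w\cup\{x(v),x(v')\}$ meets $F$ with probability at most $2/J^3$. So we can choose $w$ such that this set avoids $F$ and $x(v),x(v')$ are $J$-twins. Let $S$ be a switcher for them, of size at most $J$, that avoids $F\cup w\cup\{v,v'\}$. Then $S\cup w\cup\{x(v),x(v')\}$ is a $vv'$-switcher of size at most $J^3$ avoiding $F$.
\end{proof}

From now on $M=m^{54}$, and ``twins'' means $M$-twins.

\section{The universal labelling}\label{sec:labels}

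Let $a=a(r)$ be a constant much larger than all the exponents written $O(1)$ in this section and the next; none of those exponents depends on $a$. Put $N_j=n/m^{ja}$. In particular $N_1\le n/M$.

\subsection{The groups $G_W$}

Let $W\subseteq V$ with $|W|\le N_1$. Call a vertex or cell \emph{good} if it avoids $W$. Let $B_W$ be the group of balanced vectors supported on good vertices, let $\Lambda_W$ be the subgroup spanned by the good cells, and put $G_W=B_W/\Lambda_W$. A \emph{difference} is a vector $v-v'$, where $v,v'$ are good vertices in the same part, possibly equal. Write $u\equiv_\ell u'$ if $u-u'$ is a signed sum of at most $\ell$ good cells.

\begin{lemma}\label{lem:add}
For any differences $\alpha,\beta$ and any part $X_l$ there is a difference $\gamma$ in $X_l$ with $\alpha+\beta\equiv_6\gamma$.
\end{lemma}

\begin{proof}
Let $v,v'\in X_j$ and $i\ne j$. Choose a random tuple $w$ from the parts other than $X_i,X_j$, and define $y,y'\in X_i$ by requiring $w\cup\{v,y'\}$ and $w\cup\{v',y\}$ to be cells. Each new vertex is uniformly distributed in its part. If they are all good then $v-v'\equiv_2y-y'$.

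Choose $i$ so that neither $\alpha$ nor $\beta$ lies in $X_i$, and perform this construction for both. We may couple the two constructions so that the vertex $y'$ of the first is the vertex $y$ of the second. With positive probability all vertices involved are good, and then $\alpha+\beta$ is congruent to a difference in $X_i$ using four cells. If $i\ne l$, two more cells move it to $X_l$.
\end{proof}

The next lemma says that membership of $\Lambda_W$ always has a short witness.

\begin{lemma}\label{lem:short}
We have $|G_W|\le M^2$, and every element of $G_W$ is represented by a difference in any prescribed part. If $T\in\Lambda_W$ is a set with one vertex in each part, then $T\equiv_{m^{O(1)}}0$.
\end{lemma}

\begin{proof}
Fix a good cell $e_0=\{o_1,\dots,o_r\}$, with $o_i\in X_i$. Then $B_W$ has a basis consisting of $e_0$ and the differences $v-o_i$ for good $v\in X_i\setminus\{o_i\}$. By Lemma~\ref{lem:add}, each element of $G_W$ is represented by a difference in any prescribed part.

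Let $D$ be the set of differences in $X_1$. Good twins $x,x'$ have a switcher avoiding $W$, so $x\equiv_{2M}x'$. A maximal set of good vertices of $X_1$ containing no twins has fewer than $M$ elements. Hence $D$ is a union of at most $M^2$ sets, in each of which any two elements are related by $\equiv_{8M}$. In particular $|G_W|\le M^2$.

For $\ell\ge8M$ let $\approx_\ell$ be the transitive closure of $\equiv_\ell$ on $D$. It has at most $M^2$ classes, and it becomes coarser as $\ell$ increases. So there is $\ell\le8M+12M^2$ for which $\approx_\ell$ and $\approx_{\ell+12}$ coincide. Let $\Gamma$ be the set of classes, and define
\[
[\alpha]+[\beta]=[\gamma]\qquad\text{whenever }\alpha+\beta\equiv_6\gamma .
\]
Replacing $\alpha$ by some $\alpha'\equiv_\ell\alpha$ replaces $\gamma$ by some $\gamma'\equiv_{\ell+12}\gamma$, so this is well defined. It is commutative, and it is associative because $\ell\ge24$. The identity is $[0]$ and the inverse of $[\alpha]$ is $[-\alpha]$. Thus $\Gamma$ is an abelian group.

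Define a homomorphism $\psi\colon B_W\to\Gamma$ on the basis by $\psi(e_0)=0$ and $\psi(v-o_i)=[\gamma]$, where $\gamma\in D$ and $\gamma\equiv_6v-o_i$. Adding terms one at a time, we find for each $u\in B_W$ some $\gamma\in D$ with
\[
[\gamma]=\psi(u),\qquad u\equiv_{13\|u\|_1}\gamma .
\]
If $u$ is a good cell then $\gamma\equiv_{13r+1}0$, so $\psi(u)=0$. Therefore $\psi$ vanishes on $\Lambda_W$.

It follows that $T\equiv_{13r}\gamma$ for some $\gamma\approx_\ell0$. A shortest $\equiv_\ell$-chain from $\gamma$ to $0$ meets each of the $M^2$ sets above at most twice. Hence $T\equiv_{13r+2M^2\ell}0$.
\end{proof}

\subsection{Equidistribution}

The following simple fact will be used twice, and does not depend on tameness.

\begin{lemma}\label{lem:equi}
Let $Z\subseteq V$, and let $f$ map $V\setminus Z$ to a finite abelian group $H$, with $f(e)=0$ for all cells $e$ disjoint from $Z$. Suppose that for each $i$ the differences $f(v)-f(v')$ with $v,v'\in X_i\setminus Z$ cover $H$. If $\mu_i(g)$ is the number of $v\in X_i\setminus Z$ with $f(v)=g$, then
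\[
\sum_{g\in H}\bigl|\mu_i(g)-n/|H|\bigr|\le3|Z| .
\]
\end{lemma}

\begin{proof}
Take $j\ne i$. Fix a vertex outside $Z$ in each part other than $X_i,X_j$, and let $s$ be the sum of their labels. The cells through these vertices define a bijection $X_i\to X_j$, so $\sum_g|\mu_i(g)-\mu_j(-s-g)|\le|Z|$. By varying one fixed vertex we obtain two values of $s$ with any prescribed difference $h$. Hence $\sum_g|\mu_i(g)-\mu_i(g+h)|\le2|Z|$ for all $h$. Now average over $h$.
\end{proof}

\subsection{A stable choice of $W$}

If $W\subseteq W'$ and $|W'|\le N_1$, the natural map $G_{W'}\to G_W$ is surjective, since each vertex of $W'\setminus W$ lies in a cell whose other vertices avoid $W'$.

Start from $W=\emptyset$. As long as adding at most $N_2$ vertices to $W$ increases $|G_W|$, do so. Each step at least doubles $|G_W|\le M^2$, so there are at most $m$ steps. We end with a set $W$, now fixed, such that $|W|\le mN_2$ and
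\begin{equation}\label{eq:stable}
G_{W'}\to G_W\text{ is an isomorphism whenever }W'\supseteq W\text{ and }|W'\setminus W|\le N_2 .
\end{equation}

Put $G=G_W$. Fix a good cell $\{o_1,\dots,o_r\}$, and for good $v\in X_i$ let $f(v)\in G$ be the class of $v-o_i$. Then the class of any $u\in B_W$ is $f(u)$, and all good cells are null. By Lemmas~\ref{lem:short} and~\ref{lem:equi}, each element of $G$ labels at least $n/|G|-3|W|\ge n/(2|G|)$ good vertices of each part.

Every vertex $v$ lies in at least $n^{r-2}/2$ cells whose other vertices are good. If $v$ is good, all these cells are null. If $v\in W$, choose $f(v)$ so that at least a $1/|G|$ fraction of them are null. This proves Proposition~\ref{prop:absorb}(1).

\section{Absorbers}\label{sec:absorbers}

Fix $F_0\subseteq V$ with $|F_0|\le n^{1/2}$.

\subsection{Absorbing one tuple}

\begin{lemma}\label{lem:local}
There is a set $W'\supseteq W\cup F_0$ with $|W'\setminus W|\le N_2$ and the following property. Let $T\subseteq V\setminus W'$ have one vertex in each part and satisfy $f(T)=0$, and let $|F|\le N_3/2$. Then there is a set $S$ of size $m^{O(1)}$, disjoint from $W\cup F_0\cup F\cup T$, such that both $S$ and $S\cup T$ have perfect matchings.
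\end{lemma}

We call such a set $S$ an \emph{absorber} for $T$.

\begin{proof}
For each $i$ consider the graph on $X_i\setminus(W\cup F_0)$ in which twins are adjacent. Its independence number is less than $M$. As long as two vertices of a component can be separated by deleting at most $N_3$ others from that component, delete those others. Each step increases the number of components, so there are fewer than $M$ steps. Let $Z$ be the set of all deleted vertices, so that $|Z|\le rMN_3$, and call the remaining components \emph{classes}.

We claim that if $u\ne u'$ lie in the same class and $|F'|\le N_3$, then there is a $uu'$-switcher of size $m^{O(1)}$ avoiding $W\cup F_0\cup F'$. Take a shortest path from $u$ to $u'$ in the class whose interior avoids $F'$. It is induced, so it has at most $2M$ vertices. Choose switchers for its edges one at a time, each avoiding $W\cup F_0\cup F'$, the path, and the earlier switchers. Their union with the interior of the path is a $uu'$-switcher.

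The \emph{type} of a cell disjoint from $W\cup F_0\cup Z$ is the tuple of classes of its vertices. There are at most $M^r$ types. Call a type \emph{popular} if it has at least $N_3$ disjoint cells. For each other type take a maximal matching of cells of that type. Let $W'$ be the union of $W\cup F_0\cup Z$ with all these matchings. Then $|W'\setminus W|\le N_2$, and every cell disjoint from $W'$ has a popular type.

Now let $T$ and $F$ be as in the statement. Since $f(T)=0$, we have $T\in\Lambda_{W'}$ by~\eqref{eq:stable}. By Lemma~\ref{lem:short} applied to $W'$, the vector $T$ is a signed sum of $m^{O(1)}$ cells disjoint from $W'$. Replace each term by a cell of the same type, in such a way that the new cells are disjoint from one another and from $F\cup T$. Let $V^+$ and $V^-$ be the vertex sets of the new positive and negative cells.

The sets $V^+$ and $T\cup V^-$ have equally many vertices in each class. Choose a class-preserving bijection $u\mapsto u'$ between them. By the claim we can choose disjoint $uu'$-switchers $S_u$, for $u\in V^+$, avoiding $W\cup F_0\cup F\cup T\cup V^+\cup V^-$. Put
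\[
S=V^+\cup V^-\cup\bigcup_{u\in V^+}S_u .
\]
The negative cells and perfect matchings of the sets $S_u\cup\{u\}$ together match $S$. The positive cells and perfect matchings of the sets $S_u\cup\{u'\}$ together match $S\cup T$.
\end{proof}

Fix this set $W'$. Put $V'=V\setminus W'$, and let $V'_{i,g}$ be the set of vertices of $X_i\cap V'$ with label $g$. Then $|W'|\le(m+1)N_2$ and $|V'_{i,g}|\ge n/(3|G|)$, and Proposition~\ref{prop:absorb}(2a) holds.

\subsection{Patterns}

A \emph{pattern} is a tuple $(g_1,\dots,g_r)\in G^r$ with sum zero. The \emph{profile} of a set of vertices is the vector in $\ZZ^{[r]\times G}$ that counts its vertices by part and label. We identify a pattern with the profile of a cell having those labels.

\begin{lemma}\label{lem:patterns}
If $R'$ is a balanced set with $f(R')=0$, then its profile is a signed sum of $O(|R'|)$ patterns.
\end{lemma}

\begin{proof}
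Let $\langle g\rangle_i$ be the basis vector indexed by $(i,g)$ minus the one indexed by $(i,0)$. Write $\sim$ for congruence by means of $O(1)$ patterns. Then $\sum_i\langle g_i\rangle_i\sim0$ for every pattern. In particular $\langle g\rangle_i\sim-\langle-g\rangle_j$ for $i\ne j$. As $r\ge3$, it follows that $\langle g\rangle_i\sim\langle g\rangle_1$ for all $i$, and that
\[
\langle g\rangle_1+\langle g'\rangle_1\sim\langle g\rangle_1+\langle g'\rangle_2\sim-\langle-g-g'\rangle_3\sim\langle g+g'\rangle_1 .
\]
The profile of $R'$ is $|R'|/r$ copies of the zero pattern plus $|R'|$ vectors $\langle g\rangle_i$. Combining these one at a time leaves $\langle f(R')\rangle_1=0$.
\end{proof}

\subsection{The absorbing set}

We use the following templates.

\begin{theorem}[Montgomery~{\cite[Lemma~10.7]{Mon1}}]\label{thm:template}
For every large integer $s$ there is a bipartite graph of bounded maximum degree with vertex classes $\mathcal X$ and $\mathcal Y\sqcup\mathcal Z$, where $|\mathcal X|=3s$ and $|\mathcal Y|=|\mathcal Z|=2s$, in which $\mathcal X$ can be perfectly matched to $\mathcal Y\cup\mathcal Z'$ for every $\mathcal Z'\subseteq\mathcal Z$ of size $s$.
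\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}(2)]
By a greedy choice, each $v\in V'$ lies in at least $n/(2r)$ cells inside $V'$ that meet pairwise only in $v$. Include each vertex of $V'$ in a set $U^0$ independently with probability $m^{-4a}$. By Chernoff's bound we can fix $U^0$ so that $|U^0|\le2rN_4$ and, for every $v\in V'$, at least $N_{4r-4}/(4r)$ of these cells have all their other vertices in $U^0$.

Put $h=\lfloor N_4\rfloor$. Choose a matching in $V'\setminus U^0$ containing exactly $2h$ cells of each pattern, and let $U^1$ be its vertex set. This too can be done greedily. Indeed, for a given pattern there are at least $(n/(3|G|))^{r-1}$ ways to choose the last $r-1$ vertices. At most $N_1n^{r-2}$ of the resulting cells meet $W'$, $U^0$ or an earlier cell. The remaining cells are null, and so have the required pattern.

Let $U=U^0\cup U^1$ and $U_{i,g}=U\cap V'_{i,g}$. Put $h_0=h|G|^{r-2}$, so that $|U_{i,g}|\ge2h_0$. For each $(i,g)$ take a template with $s=|U_{i,g}|-h_0$. Since $s\le|U_{i,g}|\le2s$, we can make the following identifications, using fresh vertices of $V'\setminus U$ in the last two.
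\begin{itemize}
\item Identify $U_{i,g}$ with a subset of $\mathcal Z$, and discard the rest of $\mathcal Z$.
\item Identify $\mathcal Y$ with a subset of $V'_{i,g}$.
\item Identify each element of $\mathcal X$ with a set having one vertex in each part other than $X_i$ and label sum $-g$.
\end{itemize}
Each template edge now corresponds to a set $T$ as in Lemma~\ref{lem:local}. Choose absorbers for all these sets, disjoint from one another and from all the vertices chosen so far. Only $N_4m^{O(1)}\le N_3/2$ vertices are ever used, so the lemma applies.

Let $A$ consist of all these vertices, including $U$. It is disjoint from $W\cup F_0$. The templates give the following property.
\begin{equation}\label{eq:flexible}
\text{If $U'\subseteq U$ has $h_0$ vertices in each $U_{i,g}$, then $A\setminus U'$ has a perfect matching.}
\end{equation}
Indeed, in each template match $\mathcal X$ to $\mathcal Y\cup(U_{i,g}\setminus U')$. Let the absorbers of the matched edges take their sets $T$, and match the other absorbers on their own.

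Taking $U'$ to be the union of $h$ cells of each pattern from $U^1$ shows that $A$ has a perfect matching. Its cells avoid $W$, so they are null. This is (2b).

For (2c), let $R\subseteq V'\setminus A$ be balanced, with $f(R)=0$ and $|R|\le N_{4r}$. Since $r|R|<N_{4r-4}/(4r)$, we can cover the vertices of $R$ by disjoint cells, one for each vertex, whose other vertices lie in $U^0$. Let $R'\subseteq U^0$ be the set of these other vertices. The cells are null, so $R'$ is balanced and $f(R')=0$.

By Lemma~\ref{lem:patterns}, the profile of $R'$ is $\sum_\pi\lambda_\pi\pi$, summed over patterns $\pi$, with integers $|\lambda_\pi|=O(|R|)\le h$. Take $h-\lambda_\pi$ cells of each pattern $\pi$ from $U^1$. Together with $R'$ they use exactly $h_0$ vertices of each $U_{i,g}$. Now~\eqref{eq:flexible} completes a perfect matching of $A\cup R$, in which every cell meets $A$.
\end{proof}

\section{The total defect}\label{sec:defect}

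We now prove Proposition~\ref{prop:defect}. We first pass to a quotient of $G$ in which all nonzero defects are confined to a few vertices. Each of those vertices can then act as though it had any one of several labels, and we choose among these using the theorems of Kneser and Hall.

\subsection{Confining the defects}

\begin{lemma}\label{lem:confine}
There is a subgroup $P\le G$, a set $Z\subseteq V$ with $|Z|\le2r|G|$, and a matching $\mathcal M_P$ of fewer than $|G|$ cells disjoint from $Z$, such that every cell disjoint from $Z$ has defect in $P$, and every element of $P$ is the total defect of a submatching of $\mathcal M_P$.
\end{lemma}

\begin{proof}
Put $Z_0=\emptyset$. Given $Z_j$, let $P_j$ be the subgroup generated by the defects of the cells disjoint from $Z_j$. Choose disjoint cells avoiding $Z_j$ one at a time, each strictly enlarging the set $S_j$ of subset sums of the chosen defects, until this is no longer possible. Since $S_j\subseteq P_j$, fewer than $|P_j|$ cells are chosen. Let $Z_{j+1}$ be the union of $Z_j$ and these cells.

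The set $S_j$ contains $0$ and is invariant under adding the defect of any cell disjoint from $Z_{j+1}$. Hence $P_{j+1}\subseteq S_j\subseteq P_j$. Stop at the first $j$ with $P_{j+1}=P_j$, and take $P=P_j$, $Z=Z_j$, and the matching chosen at this stage. The orders of the earlier groups at least halve at each stage, so $|Z|\le2r|G|$.
\end{proof}

Put $\bar G=G/P$, and write $\bar f$ for the induced labelling. Let $Z_i=Z\cap X_i$, and let $\mu_i(g)$ be the number of $v\in X_i\setminus Z$ with $\bar f(v)=g$.

Let $v\in Z$, and let $e$ be a cell with $e\cap Z=\{v\}$. We say that $v$ \emph{acts as} $-\bar f(e\setminus\{v\})$ in $e$. Let $p_v(g)n^{r-2}$ be the number of such cells in which $v$ acts as $g$. Then
\begin{equation}\label{eq:mass}
1-|Z|/n\le\sum_gp_v(g)\le1 .
\end{equation}

\subsection{Fractional balance}

Lemma~\ref{lem:equi} shows that the labels are equidistributed up to an error $O(|Z|)$. If the vertices of $Z$ are counted according to how they act, the error becomes far smaller than $1$.

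\begin{lemma}\label{lem:balance}
For each $i$,
\[
\sum_{g\in\bar G}\Bigl|\mu_i(g)+\sum_{v\in Z_i}p_v(g)-\frac n{|\bar G|}\Bigr|=O(|Z|^2/n).
\]
\end{lemma}

\begin{proof}
Take $i=1$ and put $\eps=|Z|/n$. By~\eqref{eq:mass} the sum without absolute values is $O(\eps^2n)$. It therefore suffices to show, for each $\phi\colon\bar G\to[-1,1]$ with mean zero, that
\begin{equation}\label{eq:test}
\frac1n\sum_g\phi(g)\Bigl(\mu_1(g)+\sum_{v\in Z_1}p_v(g)\Bigr)=O(\eps^2).
\end{equation}

Let $(x_1,\dots,x_r)$ be a uniformly random cell, so that any $r-1$ of its coordinates are independent and uniform. Let $I_j$ be the indicator that $x_j\notin Z$, and consider
\[
E=\EE\Bigl[\phi\bigl(-\bar f(x_2)-\dots-\bar f(x_r)\bigr)I_2\cdots I_r\Bigr].
\]
Every label still occurs in each $X_j\setminus Z$, so Lemma~\ref{lem:equi} applies. It shows that $\mu_j/n$ is the uniform distribution plus a function $\nu_j$ with $\|\nu_j\|_1\le3\eps$. Expand the convolution of $\mu_2/n,\dots,\mu_r/n$. Every term containing the uniform distribution is constant, and so contributes nothing to $E$. The remaining term is $\nu_2*\dots*\nu_r$, so $E=O(\eps^{r-1})=O(\eps^2)$.

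On the other hand, the contribution to $E$ from the event $x_1\in Z$ is exactly $\frac1n\sum_{v\in Z_1}\sum_gp_v(g)\phi(g)$. Put $Y=\phi(\bar f(x_1))I_1$. Cells disjoint from $Z$ are null in $\bar G$, so the contribution from $x_1\notin Z$ is $\EE[YI_2\cdots I_r]$. By inclusion--exclusion and pairwise independence,
\[
\EE[YI_2\cdots I_r]=\EE[Y]-\sum_{j\ge2}\EE[Y]\,\EE[1-I_j]+O(\eps^2)=\EE[Y]+O(\eps^2),
\]
where we used $\EE[Y]=\sum_g\phi(g)\nu_1(g)=O(\eps)$. Since $\EE[Y]=\frac1n\sum_g\phi(g)\mu_1(g)$, this proves~\eqref{eq:test}.
\end{proof}

For $v\in Z$ put $A_v=\{g\in\bar G:p_v(g)\ge n^{-1/2}\}$. Let $q_v$ be the restriction of $p_v$ to $A_v$, normalized to have total mass $1$. By~\eqref{eq:mass}, $\|p_v-q_v\|_1=O(|G|n^{-1/2})$. Since $|Z|=O(|G|)$ and $|G|\le n^{1/20}$, Lemma~\ref{lem:balance} gives
\begin{equation}\label{eq:balance}
\sum_{g\in\bar G}\Bigl|\mu_i(g)+\sum_{v\in Z_i}q_v(g)-\frac n{|\bar G|}\Bigr|\le n^{-1/3}.
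\end{equation}

\subsection{Choosing the labels}

Let $\Sigma=\sum_{v\in Z}A_v$ be the sumset, let $P'\le\bar G$ be its stabilizer under translation, and put $H=\bar G/P'$. Use a prime to denote the images in $H$ of $A_v$, $q_v$ and $\mu_i$. Then~\eqref{eq:balance} holds also for $H$, $\mu_i'$ and $q_v'$.

Kneser's theorem (see~\cite[Chapter~4]{Nat}) states that if a sum $B_1+\dots+B_s$ of nonempty subsets of a finite abelian group has trivial stabilizer, then it has at least $1+\sum_j(|B_j|-1)$ elements. Therefore
\begin{equation}\label{eq:kneser}
\sum_{v\in Z}(|A_v'|-1)\le|H|-1 .
\end{equation}

\begin{lemma}\label{lem:hall}
The order of $H$ divides $n$. Moreover there are $b_v\in A_v'$, for $v\in Z$, such that if each $v\in Z$ is given the label $b_v$, and each other vertex its label in $H$, then every element of $H$ occurs exactly $n/|H|$ times in each part.
\end{lemma}

\begin{proof}
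Fix $i$, and join two elements of $H$ if they lie in a common set $A_v'$ with $v\in Z_i$. The sum of $\mu_i'+\sum_{v\in Z_i}q_v'$ over a connected component is an integer. If $|H|$ does not divide $n$, then $n/|H|$ is at distance at least $1/|H|>n^{-1/3}$ from every integer, so by~\eqref{eq:balance} no component is a single point. There are then at most $|H|/2$ components, and so
\[
\sum_{v\in Z_i}(|A_v'|-1)\ge|H|/2 .
\]
Summing over the $r\ge3$ parts contradicts~\eqref{eq:kneser}.

So $\kappa(g)=n/|H|-\mu_i'(g)$ is an integer for each $g\in H$. By~\eqref{eq:balance}, $\kappa$ is at $\ell^1$-distance less than $1$ from $\sum_{v\in Z_i}q_v'$. Hence $\kappa\ge0$, and for every $T\subseteq Z_i$ the sum of $\kappa$ over $\bigcup_{v\in T}A_v'$ exceeds $|T|-1$, so is at least $|T|$. Also $\sum_g\kappa(g)=|Z_i|$. By Hall's marriage theorem we can choose $b_v\in A_v'$, for $v\in Z_i$, so that each $g$ is chosen exactly $\kappa(g)$ times.
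\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
The labels in Lemma~\ref{lem:hall} have total
\[
\tau=r\cdot\frac n{|H|}\cdot\sum_{g\in H}g .
\]
The sum of the elements of $H$ is zero unless the Sylow $2$-subgroup of $H$ is nontrivial and cyclic, in which case it has order $2$.

Suppose first that $\tau\ne0$. Then $r$ and $n/|H|$ are odd, and the Sylow $2$-subgroup of $H$ is $\ZZ/2^k\ZZ$, where $2^k\ge2$ is the largest power of $2$ dividing $n$. Project the labels to this subgroup. They are exactly equidistributed on each part, and they sum to zero on every cell disjoint from $Z$. Since $|Z|\le n^{1/10}$, alternative (2) of Theorem~\ref{thm:general} holds.

Suppose now that $\tau=0$. Then $-\bar f(V\setminus Z)\in\Sigma+P'=\Sigma$, so there are $g_v\in A_v$ with
\[
\sum_{v\in Z}g_v=-\bar f(V\setminus Z).
\]
For each $v\in Z$ in turn choose a cell $e_v$ in which $v$ acts as $g_v$, disjoint from $\mathcal M_P$ and from the earlier cells. There are at least $n^{r-5/2}$ candidates, of which only $O(|G|n^{r-3})$ are excluded. The total defect of these cells in $\bar G$ is
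\[
\sum_{v\in Z}\bigl(\bar f(v)-g_v\bigr)=\bar f(V).
\]
So their total defect in $G$ differs from $f(V)$ by an element of $P$, which we correct with a submatching of $\mathcal M_P$. Altogether we have used at most $|Z|+|G|\le(2r+1)|G|$ cells.
\end{proof}

\section{Almost perfect matchings}\label{sec:nibble}

We use the following consequence of the counting theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite[Section~3]{GJKKL}, applied with no conflicts.

\begin{theorem}\label{thm:count}
For all $r\ge2$ and $\eta>0$ there is $\delta_0>0$ such that the following holds as $N\to\infty$. Let $\mathcal H$ be an $r$-uniform hypergraph on $N$ vertices with all degrees $(1\pm N^{-\eta})D$ and all pair degrees at most $N^{-\eta}D$, where $D>0$. Then $\mathcal H$ has at least $((1-o(1))D/e^{r-1})^{N/r}$ matchings that each miss at most $N^{1-\delta_0}$ vertices.
\end{theorem}

The cells inside $V''$ form a hypergraph that is regular only up to a factor $1+O(1/m)$, which is not accurate enough. We first reweight it.

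\begin{lemma}\label{lem:regular}
Let $V''$ be as in Proposition~\ref{prop:nibble}. The cells inside $V''$ can be given weights $w_e=1+O(1/m)$ so that the weights at each vertex of $V''$ sum to exactly $n^{r-2}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of real functions on $V''$ that have the same sum on every part, with the supremum norm. Write $\bar\phi$ for the mean of $\phi\in\mathcal E$. Define $T\colon\mathcal E\to\mathcal E$ by
\[
(T\phi)(v)=n^{-(r-2)}\sum_{v\in e\subseteq V''}\ \sum_{u\in e}\phi(u).
\]
Extend $\phi$ by zero to $V$. The double sum taken over \emph{all} cells through $v$ is $n^{r-2}\phi(v)+(r-1)n^{r-3}s$, where $s$ is the sum of $\phi$ on one part. Only $O(n^{r-2}/m)$ of these cells leave $V''$. Hence $T$ is within $O(1/m)$, in operator norm, of the map
\[
T_0\phi=\phi+(r-1)\bar\phi .
\]
The inverse of $T_0$ is $\phi\mapsto\phi-\frac{r-1}r\bar\phi$, which has norm at most $2$. So $T$ is invertible, and $\phi=T^{-1}1$ satisfies $\phi=1/r+O(1/m)$. Take $w_e=\sum_{u\in e}\phi(u)$.
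\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nibble}]
Let $w$ be the largest weight in Lemma~\ref{lem:regular}, and keep each cell $e\subseteq V''$ independently with probability $w_e/w$. Every vertex has expected degree $D=n^{r-2}/w=(1+o(1))n^{r-2}$. By Chernoff's bound there is an outcome in which all degrees are $(1\pm n^{-1/3})D$. Pair degrees are at most $n^{r-3}$.

Apply Theorem~\ref{thm:count} with $\eta=1/4$ and $N=|V''|$, and put $\delta=\delta_0/2$. Since $N/r=n-o(n/\log n)$, the number of matchings obtained is at least $((1-o(1))n^{r-2}/e^{r-1})^n$.
\end{proof}

\end{document}
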